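\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\amd}{\mathsf{AMD}}
\newcommand{\ver}{\mathsf{Ver}}
\newcommand{\share}{\mathsf{Share}}
\newcommand{\rec}{\mathsf{Rec}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\same}{\underline{\mathsf{same}}}

\title{Non-Malleable Coding Against Bit-wise Tampering\\ from Parity Checks on a Graph}
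\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code is non-malleable if tampering with a codeword can preserve the
message or replace it with an unrelated one, but can do nothing else.
Cheraghchi and Guruswami (TCC~2014) constructed efficient codes of rate
$1-o(1)$ that are non-malleable against adversaries acting on each bit
separately. Their construction, and its simplification by Agrawal, Gupta,
Maji, Pandey and Prabhakaran (TCC~2015), start from another non-malleable
code and improve its rate.

\smallskip
In this work, we give a direct construction with a short and
self-contained proof. The encoder appends an algebraic manipulation
detection tag to the message, secret-shares the result, writes the bits of
the shares on the edges of a circulant graph, and adds one parity bit for
each vertex. The analysis takes about a page and distinguishes two cases
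according to the rank of one binary matrix. The code is deterministically
constructible and has rate $1-O(1/\log n)$ and error
$\exp(-\Omega(n/\log^3 n))$ at block length $n$. It thus proves both the
explicit and the Monte Carlo part of the theorem of Cheraghchi and
Guruswami.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

No code can detect an adversary who overwrites the stored word with a
valid codeword. Such an adversary, however, has merely substituted a
message chosen without regard to the original. Dziembowski, Pietrzak and
Wichs~\cite{DPW} defined \emph{non-malleable codes} by asking that this be
essentially all an adversary can achieve: the decoder should return the
original message, report an error, or return a value independent of the
message.

The most basic family of adversaries for this problem is that of
\emph{bit-tampering functions}, which decide in advance, for each
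position, whether to keep the bit, flip it, or freeze it to $0$ or $1$.
Dziembowski et al.\ handled this family by composing an algebraic
manipulation detection (AMD) code~\cite{CDFPW} with a linear secret
sharing scheme. If almost all bits are frozen, the tampered word is
independent of the message. If almost none are, the adversary adds an
offset that is independent of the message, and the AMD code detects it.
The difficulty lies between these extremes. To deal with it, they require
the secret sharing scheme to have relative distance above $1/4$, which
keeps the rate bounded away from $1$.

Rate $1-o(1)$ was first achieved efficiently by Cheraghchi and
Guruswami~\cite{CG}. Their main result, \cite[Theorem~1.1]{CG}, gives an
explicit code of this rate with error $\exp(-n^{\Omega(1)})$, and a Monte
Carlo construction, successful with probability $1-\exp(-\Omega(n))$, with
error $\exp(-\tilde{\Omega}(n))$. The proof combines a secret sharing
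scheme of large distance, inner codes obtained by the probabilistic
method, a permutation of limited independence, and a second non-malleable
code that protects the seed of the permutation.

Agrawal et al.~\cite{AGMPP} gave the simplest previous proof that we know
of. It is a compiler that reaches rate $1-o(1)$ by entrusting a short tag
to a given non-malleable code of low rate. A complete proof along these
lines consists of the analysis of the compiler together with a
construction and analysis of the low-rate code. Cramer et
al.~\cite{CDDGX} later obtained codes of rate $1-o(1)$ that can be encoded
and decoded in linear time.

\subsection{Our results}

We show that the two-step code of Dziembowski et al.\ reaches rate
$1-o(1)$ once the distance requirement is replaced by a few sparse parity
checks.

\begin{thm} \label{thm:main}
For every block length $n \ge 1$, there is an explicit (deterministic)
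coding scheme, with encoder and decoder running in time $\poly(n)$, that
is non-malleable against bit-tampering functions with rate $1-O(1/\log n)$
and error $\exp(-\Omega(n/\log^3 n))$.
\end{thm}

This implies both parts of \cite[Theorem~1.1]{CG}, since a deterministic
construction is a Monte Carlo construction that never fails.
Corollary~\ref{coro:general} also gives rate $1-1/(\log n)^{c}$, for any
constant $c$, with error $\exp(-\tilde{\Omega}(n))$. The contribution is
the proof and not the parameters: one can also avoid the Monte Carlo step
in \cite{CG} by protecting the seed with the explicit constant-rate codes
of Chattopadhyay and Zuckerman~\cite{CZ}.

The idea is as follows. Place the bits of the shares on the edges of a
graph, and store at each vertex the parity of the edges that touch it. If
the average degree is large, this costs little in rate. Each parity check
involves few bits, so by the privacy of the secret sharing scheme, a small
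collection of checks sees uniformly random shares. A check that mixes
frozen and unfrozen bits is therefore violated with probability $1/2$. If
many of these checks are linearly independent, the decoder almost surely
rejects. Otherwise, the boundary between the frozen and the unfrozen part
of the graph is small. Since the graph expands, one of the two parts is
then small, and we are at one of the two easy extremes.

The argument uses no auxiliary non-malleable code, no error correction, no
pseudorandom permutation or sampler, and no concentration inequality. All
the ingredients are proved below. The only outside result is a standard
algorithm for representing finite fields, which is needed for the running
time alone.

\subsection{Related work}

The first two steps of our encoder, and the treatment of the two extremes,
are due to Dziembowski et al.~\cite{DPW}. Chabanne et al.~\cite{CCFP}
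used secret sharing without distance (coset coding) against adversaries
that freeze many bits, and suggested adding an AMD code. Lin et
al.~\cite{LSCW} gave a direct construction of this kind for all
bit-tampering functions. They make half of the codeword private, so that
the two extremes meet, and this limits the rate to $1/2$.

The principle that a short block can detect being partly frozen is present
in the inner codes of \cite{CG}, where a random permutation creates many
such blocks. Here the blocks are single parity checks, and a fixed pattern
of overlaps takes the place of the permutation. Codes with bits on edges
and checks on vertices go back to Tanner~\cite{Tanner} and to Sipser and
Spielman~\cite{SS}. Rasmussen and Sahai~\cite{RS} use expanders in a
different way, to encode one bit in the split-state model. We do not
consider that model, which is the subject of the second part of \cite{CG}.

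\section{Preliminaries}

\subsection{Notation}

We identify $\zo$ with $\F_2$, and $\F_{2^m}$ with $\F_2^m$ through a
polynomial basis, so that field addition is bit-wise addition. An
irreducible polynomial of degree $m$ over $\F_2$ can be found
deterministically in time $\poly(m)$~\cite{Shoup}, and hence arithmetic in
$\F_{2^m}$ takes time $\poly(m)$. We write $y|_W$ for the coordinates of
$y$ indexed by $W$. Logarithms are binary, and $\tilde{\Omega}(n)$ means
$n/(\log n)^{O(1)}$.

\subsection{Definitions}

\begin{defn}[Coding schemes]
A coding scheme with message length $k$, block length $n$ and rate $k/n$
consists of a randomized map $\enc\colon \zo^k \to \zo^n$ and a
deterministic map $\dec\colon \zo^n \to \zo^k \cup \{\perp\}$ such that
$\dec(\enc(s)) = s$ always holds.
\end{defn}

\begin{defn}[Bit-tampering functions] \label{def:bit}
A function $f\colon \zo^n \to \zo^n$ is bit-tampering if there are
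$a, b \in \F_2^n$ with $f(c)_j = a_j c_j + b_j$ for all $c$ and $j$.
Position $j$ is frozen if $a_j = 0$, and is kept or flipped if $a_j = 1$.
\end{defn}

\begin{defn}[Non-malleability \cite{DPW}] \label{def:nm}
A coding scheme is non-malleable against bit-tampering functions with
error $\eps$ if every such function $f$ admits a distribution $\cD_f$ on
$\zo^k \cup \{\perp, \same\}$ with the following property. For each
$s \in \zo^k$, the distribution of $\dec(f(\enc(s)))$ is within
statistical distance $\eps$ of the distribution obtained from $\cD_f$ by
replacing $\same$ with $s$.
\end{defn}

\section{Expansion of a circulant graph}
\label{sec:graph}

In this section, we describe the graph that defines the parity checks. Let
$d$ and $M \le 2^d$ be positive integers. The graph $G$ has vertex set
$V := \Z_M$ and edge set $E := V \times \{0, \ldots, d-1\}$, where the
edge $(v,i)$ has \emph{tail} $v$ and \emph{head} $v+2^i$. Loops and
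parallel edges are allowed. Let $E(v)$ be the set of edges that have $v$
as an endpoint, and note that $|E(v)| \le 2d$.

The following lemma is an instance of the standard averaging argument for
Cayley graphs (cf.~\cite{BS}).

\begin{lem}[Expansion] \label{lem:expansion}
If $A \subseteq V$ and $|A| \le M/2$, then at least $|A|$ edges of $G$
have one endpoint in $A$ and the other outside $A$.
\end{lem}

\begin{proof}
For $g \in \Z_M$, let $c(g)$ count the vertices $v$ such that exactly one
of $v$ and $v+g$ lies in $A$. The number of edges in question is
$\sum_{i<d} c(2^i)$. We have $c(g+h) \le c(g)+c(h)$, and every $g$ is a
sum of distinct powers $2^i$ with $i<d$. Hence $c(g) \le \sum_{i<d} c(2^i)$
for every $g$. The average of $c(g)$ over $g$ is $2|A|(M-|A|)/M \ge |A|$.
\end{proof}

\section{Explicit construction of rate-one bit-tampering coding schemes}
\label{sec:explicit}

Throughout this section, $d \ge 4$ is an even integer and $t \ge 1$ is an
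integer such that $M := dt \le 2^d$. The graph $G=(V,E)$ is that of
Section~\ref{sec:graph}.

\subsection{The construction}

\subsubsection{The building blocks}

Besides $G$, we need the AMD code of Cramer et al.~\cite{CDFPW} and the
packed form of Shamir's secret sharing scheme~\cite{Shamir,FY}. Both are
evaluations of a polynomial, and both are computable in time $\poly(M)$.
Appendix~\ref{app:blocks} gives the formulas and the proofs.

\begin{lem}[AMD code] \label{lem:amd}
There is a coding scheme $(\amd, \ver)$ with message length $(d-3)M$ and
block length $(d-1)M$ such that, for every message $s$ and every nonzero
$\delta \in \F_2^{(d-1)M}$,
\[
\Pr[\ver(\amd(s)+\delta) \neq \perp] \le (d-2)2^{-M}.
\]
\end{lem}

We view a word $y \in \F_2^E$ as $M$ \emph{shares} of $d$ bits each. The
share $y_v$ consists of the bits on the edges with tail $v$. For
$W \subseteq V$, we write $y|_W$ for the shares $(y_v)_{v \in W}$.

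\begin{lem}[Secret sharing] \label{lem:share}
There are a randomized map $\share\colon \F_2^{(d-1)M} \to \F_2^E$ and an
$\F_2$-linear map $\rec\colon \F_2^E \to \F_2^{(d-1)M}$ such that, for
every $x$, we always have $\rec(\share(x)) = x$, and any $t$ or fewer
shares of $\share(x)$ are jointly uniform.
\end{lem}

\subsubsection{The encoder}
\label{sec:encoder}

Given $s \in \zo^{(d-3)M}$, the encoder proceeds as follows.
\begin{enumerate}
\itemsep=0ex
\item Let $x := \amd(s)$.
\item Let $y := \share(x) \in \F_2^E$, using fresh randomness.
\item For each $v \in V$, let $z_v := \sum_{e \in E(v)} y_e \in \F_2$.
Output $\enc(s) := (y,z) \in \F_2^E \times \F_2^V$.
\end{enumerate}

\subsubsection{The decoder}
\label{sec:decoder}

Given $(\bar{y}, \bar{z})$, the decoder proceeds as follows.
\begin{enumerate}
\itemsep=0ex
\item Compute the syndrome $\sigma \in \F_2^V$, where
$\sigma_v := \bar{z}_v + \sum_{e \in E(v)} \bar{y}_e$.
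\item If $\sigma \neq 0$, output $\perp$. Otherwise, output
$\ver(\rec(\bar{y}))$.
\end{enumerate}

\subsection{Analysis}

\begin{thm} \label{thm:explicit}
The pair $(\enc, \dec)$ is a coding scheme with message length $(d-3)M$
and block length $(d+1)M$. It is non-malleable against bit-tampering
functions with error $2^{-r}$, where $r := \lfloor t/(4d) \rfloor$.
\end{thm}

\subsubsection*{Proof of Theorem~\ref{thm:explicit}}

The block length is $|E|+|V| = (d+1)M$. An untampered codeword has zero
syndrome and decodes to $\ver(x) = s$.

Fix a bit-tampering function $f$, with coefficients $a_j, b_j$ indexed by
$j \in E \cup V$ as in Definition~\ref{def:bit}. Let $s$ be any message,
let $x,y,z$ be the random variables computed by the encoder, and let
$(\bar{y}, \bar{z}) := f(y,z)$. Substituting the definition of $z_v$, we
find that the syndrome is
\[
\sigma_v = (a_v z_v + b_v) + \sum_{e \in E(v)} (a_e y_e + b_e)
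= \sum_{e \in E(v)} (a_v + a_e)\, y_e + \Big(b_v + \sum_{e \in E(v)} b_e\Big).
\]
In other words,
\begin{equation} \label{eqn:syndrome}
\sigma = Qy + \beta,
\end{equation}
where $\beta \in \F_2^V$ and $Q \in \F_2^{V \times E}$ depend only on $f$,
and
\[
Q_{v,e} = 1 \quad \Longleftrightarrow \quad e \in E(v) \text{ and } a_e \neq a_v.
\]
Every row of $Q$ has at most $2d$ ones. We consider two cases.

\subsubsection*{Case 1: The rank of $Q$ is at least $r$.}

Choose $r$ linearly independent rows of $Q$. Together they involve at most
$2dr \le t$ bits of $y$, and these bits are jointly uniform by
Lemma~\ref{lem:share}. By \eqref{eqn:syndrome}, the corresponding $r$ bits
of $\sigma$ are jointly uniform as well. The decoder therefore outputs
$\perp$ with probability at least $1-2^{-r}$, and we take $\cD_f$ to be
the point mass on $\perp$.

\subsubsection*{Case 2: The rank of $Q$ is less than $r$.}

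Let $T \subseteq E$ be the set of nonzero columns of $Q$. Choose rows of
$Q$ that form a basis of its row space. Each column in $T$ has a one in
some chosen row, so $|T| \le 2dr$.

Let $\lambda \in \F_2$ be a most frequent value of $a_v$ over $v \in V$,
and let $A := \{v \in V \colon a_v \neq \lambda\}$, so that $|A| \le M/2$.
If an edge $e$ joins $A$ to its complement, then $a_e$ differs from $a_v$
at one of the two endpoints $v$, and hence $e \in T$.
Lemma~\ref{lem:expansion} now gives $|A| \le |T|$. Thus the set
\[
W := A \cup \{\text{tails of the edges in } T\},
\]
which depends only on $f$, satisfies $|W| \le 2|T| \le 4dr \le t$.

Define the offset $\Delta := \bar{y} + \lambda y$, whose bits are
$\Delta_e = (a_e+\lambda) y_e + b_e$. An edge $e$ with tail $v \notin W$
is not in $T$, so $a_e = a_v = \lambda$ and $\Delta_e = b_e$. It follows
that $\Delta$ is a fixed function of $y|_W$. So is $\sigma$, by
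\eqref{eqn:syndrome}, because all edges in $T$ have their tails in $W$.

By Lemma~\ref{lem:share}, $y|_W$ is uniform conditioned on any value of
$x$. Setting $\delta := \rec(\Delta)$, we conclude that \emph{the pair
$(\sigma, \delta)$ is independent of $x$, and its distribution depends
only on $f$}. Moreover, $\rec(\bar{y}) = \lambda x + \delta$ by linearity,
so that
\begin{equation} \label{eqn:output}
\dec(\bar{y}, \bar{z}) =
\begin{cases}
\ver(\lambda x + \delta) & \text{if } \sigma = 0,\\
\perp & \text{otherwise.}
\end{cases}
\end{equation}

If $\lambda = 0$, then \eqref{eqn:output} is a function of
$(\sigma, \delta)$ alone. We take its distribution as $\cD_f$, and the
error is zero.

If $\lambda = 1$, let $\cD_f$ be the distribution of the symbol that
equals $\same$ when $(\sigma, \delta) = (0,0)$ and $\perp$ otherwise.
After $\same$ is replaced with $s$, this symbol agrees with
\eqref{eqn:output} unless $\delta \neq 0$ and $\ver(x+\delta) \neq \perp$.
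Since $\delta$ is independent of $x$, Lemma~\ref{lem:amd} bounds the
probability of this event by $(d-2)2^{-M} \le 2^{-M/2} \le 2^{-r}$. Here
we used $d-2 \le 2^{d/2} \le 2^{M/2}$ and $r \le M/2$. \qed

\begin{remark}[Sampling $\cD_f$]
The definition in \cite{DPW} also asks that $\cD_f$ be efficiently
samplable with oracle access to $f$. This holds here: the values of $f$ on
the all-zero and all-one words reveal $a$ and $b$, from which one computes
$Q$, its rank, $\lambda$ and $W$. In Case~2 it remains to draw $y|_W$
uniformly and compute $(\sigma,\delta)$. Like \cite[Theorem~1.1]{CG}, our
theorem concerns Definition~\ref{def:nm}. We do not claim the ``strong''
variant of non-malleability from \cite{DPW}.
\end{remark}

\subsection{Instantiations}

It remains to choose the parameters for a prescribed block length.

\begin{coro} \label{coro:general}
Let $n$ be an integer, and let $d \ge 4$ be an even integer with
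$\log n \le d \le n^{1/3}$. There is an explicit coding scheme of block
length $n$, with encoder and decoder running in time $\poly(n)$, that is
non-malleable against bit-tampering functions with rate at least $1-5/d$
and error at most $2^{-\lfloor n/(5d^3) \rfloor}$.
\end{coro}

\begin{proof}
Let $t := \lfloor n/(d(d+1)) \rfloor \ge 1$ and $M := dt$. Then
$M \le (d+1)M \le n \le 2^d$, so Theorem~\ref{thm:explicit} applies. Pad
each codeword to length $n$ with zeros that the decoder ignores. A
bit-tampering function restricts to a bit-tampering function on the
original positions, so the error is unchanged. Its exponent is
\[
r = \Big\lfloor \frac{n}{4d^2(d+1)} \Big\rfloor \ge \Big\lfloor \frac{n}{5d^3} \Big\rfloor.
\]
Since $M > n/(d+1) - d$ and $d^3 \le n$, the rate is
\[
\frac{(d-3)M}{n} \ge \frac{d-3}{d+1} - \frac{d^2}{n} \ge 1 - \frac{5}{d}.
\]
Encoding and decoding consist of polynomial evaluation, interpolation and
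parity computations, over the fields $\F_{2^M}$, $\F_{2^d}$ and $\F_2$.
All of these take time $\poly(n)$, including the deterministic
construction of the fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be the least even integer that is at least $\log n$. For all but
finitely many $n$ we have $4 \le d \le n^{1/3}$, and
Corollary~\ref{coro:general} gives the claim. For the remaining $n$, which
do not affect the asymptotic bound on the rate, use the code with an empty
message, which has error zero.
\end{proof}

In the same way, for any $\gamma \in (0,1)$ with
$\gamma \ge 1/(\log n)^{O(1)}$ and all large $n$, the least even
$d \ge \max\{\log n, 5/\gamma\}$ gives rate at least $1-\gamma$ and error
$\exp(-\tilde{\Omega}(n))$. This recovers the two instantiations in
\cite[Section~4.3]{CG} by a single explicit code.

\begin{thebibliography}{99}
\itemsep=0ex

\bibitem{AGMPP}
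S.~Agrawal, D.~Gupta, H.~K. Maji, O.~Pandey, and M.~Prabhakaran.
A rate-optimizing compiler for non-malleable codes against bit-wise
tampering and permutations. In \emph{TCC}, 2015. IACR ePrint 2014/842.

\bibitem{BS}
L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs.
\emph{Combinatorics, Probability and Computing}, 1(1), 1992.

\bibitem{CCFP}
H.~Chabanne, G.~Cohen, J.-P. Flori, and A.~Patey. Non-malleable codes from
the wire-tap channel. arXiv:1105.3879, 2011.

\bibitem{CZ}
E.~Chattopadhyay and D.~Zuckerman. Non-malleable codes against constant
split-state tampering. In \emph{FOCS}, 2014.

\bibitem{CG}
M.~Cheraghchi and V.~Guruswami. Non-malleable coding against bit-wise and
split-state tampering. In \emph{TCC}, 2014. arXiv:1309.1151.

\bibitem{CDDGX}
R.~Cramer, I.~Damg{\aa}rd, N.~D\"ottling, I.~Giacomelli, and C.~Xing.
Linear-time non-malleable codes in the bit-wise independent tampering
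model. In \emph{ICITS}, 2017. IACR ePrint 2016/397.

\bibitem{CDFPW}
R.~Cramer, Y.~Dodis, S.~Fehr, C.~Padr\'o, and D.~Wichs. Detection of
algebraic manipulation with applications to robust secret sharing and
fuzzy extractors. In \emph{EUROCRYPT}, 2008.

\bibitem{DPW}
S.~Dziembowski, K.~Pietrzak, and D.~Wichs. Non-malleable codes. In
\emph{ICS}, 2010.

\bibitem{FY}
M.~Franklin and M.~Yung. Communication complexity of secure computation.
In \emph{STOC}, 1992.

\bibitem{LSCW}
F.~Lin, R.~Safavi-Naini, M.~Cheraghchi, and H.~Wang. Non-malleable codes
with leakage and applications to secure communication. arXiv:1708.05462,
2017.

\bibitem{RS}
P.~M.~R. Rasmussen and A.~Sahai. Expander graphs are non-malleable codes.
arXiv:1810.00106, 2018.

\bibitem{Shamir}
A.~Shamir. How to share a secret. \emph{Communications of the ACM},
22(11), 1979.

\bibitem{Shoup}
V.~Shoup. New algorithms for finding irreducible polynomials over finite
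fields. \emph{Mathematics of Computation}, 54(189), 1990.

\bibitem{SS}
M.~Sipser and D.~A. Spielman. Expander codes. \emph{IEEE Transactions on
Information Theory}, 42(6), 1996.

\bibitem{Tanner}
R.~M. Tanner. A recursive approach to low complexity codes. \emph{IEEE
Transactions on Information Theory}, 27(5), 1981.

\end{thebibliography}

\appendix

\section{Construction of the building blocks}
\label{app:blocks}

Both constructions below are standard. We prove them so that the paper is
self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:amd}]
Let $\ell := d-3$, which is odd, and read the message as
$s = (s_1, \ldots, s_\ell) \in \F_{2^M}^{\ell}$. Define
\[
h_s(X) := X^{\ell+2} + \sum_{i=1}^{\ell} s_i X^i,
\qquad
\amd(s) := (s, \rho, h_s(\rho)),
\]
where $\rho \in \F_{2^M}$ is uniformly random. The decoder
$\ver(s, \rho, \tau)$ outputs $s$ if $\tau = h_s(\rho)$, and $\perp$
otherwise.

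For a nonzero offset $\delta = (s', \rho', \tau')$, the word
$\amd(s)+\delta$ is accepted exactly when $\rho$ is a root of
\[
P(X) := h_{s+s'}(X+\rho') - h_s(X) - \tau',
\]
which has degree at most $\ell+1$. If $\rho' \neq 0$, the coefficient of
$X^{\ell+1}$ in $P$ is $(\ell+2)\rho' = \rho' \neq 0$. If $\rho' = 0$,
then $P = \sum_{i=1}^{\ell} s'_i X^i - \tau'$, which is nonzero because
$\delta \neq 0$. In either case $P$ has at most $\ell+1 = d-2$ roots.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
Since $M \le 2^d$, we can fix distinct points $\omega_v \in \F_{2^d}$ for
$v \in V$, say the binary expansions of $0, \ldots, M-1$. Since
$(d-1)M = (M-t)d$, we can read $x$ as the coefficient vector of a
polynomial $x(X)$ of degree less than $M-t$ over $\F_{2^d}$. Choose a
uniformly random polynomial $u(X)$ of degree less than $t$ over
$\F_{2^d}$, and let $\share(x)$ consist of the shares
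\[
y_v := u(\omega_v) + \omega_v^{\,t}\, x(\omega_v), \qquad v \in V.
\]
Given any $y \in \F_{2^d}^V$, the map $\rec$ interpolates the unique
polynomial of degree less than $M$ that takes the value $y_v$ at each
$\omega_v$, and returns the coefficients of $X^t, \ldots, X^{M-1}$. This
map is linear and recovers $x$ from $\share(x)$. If $|W| \le t$, the
linear map $u \mapsto (u(\omega_v))_{v \in W}$ is onto $\F_{2^d}^W$ by
interpolation. Hence $y|_W$ is uniform for every fixed $x$.
\end{proof}

\end{document}
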